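\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\me}{\mathrm{e}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof that the trivial bound for Tur\'an systems is tight up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T(n,s,r)$ be the least number of $r$-subsets of an $n$-set such that each $s$-subset contains one of them, and let $t(s,r):=\lim_{n\to\infty}T(n,s,r)/\binom nr$. Averaging gives $t(r+R,r)\ge 1/\binom{r+R}{R}$. Disproving a conjecture of de Caen, Pikhurko showed that, for fixed $R$ and $r\to\infty$, this bound is tight up to a factor $\mu_R$, which grows as $(1+o(1))R\ln R$. His construction is recursive. A direct construction of Gao, Kuang, Pikhurko and Wang gives the factor $2^{R+1}$, which recovers his result only for $R\le 2$.

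We derive the result for all $R$ from one inequality, whose proof takes half a page and uses no induction. For every $R\ge2$, the resulting factor is smaller than both $\mu_R$ and $2^{R+1}$.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a family of $r$-element sets, its \emph{edges}. Given positive integers $n\ge s>r$, an $r$-graph on $[n]:=\{1,\dots,n\}$ is a \emph{Tur\'an $(n,s,r)$-system} if each $s$-subset of $[n]$ contains an edge. We write $T(n,s,r)$ for the minimum number of edges in such a system. The ratio $T(n,s,r)/\binom nr$ does not decrease with $n$, so it tends to a limit $t(s,r)$, the \emph{Tur\'an density}. Tur\'an~\cite{Turan} solved the case $r=2$, but no value of $t(s,r)$ with $s>r\ge3$ is known; see the surveys~\cite{deCaen94,Keevash,Sidorenko95}.

We consider $s=r+R$ with $R$ fixed and $r$ large. Double counting gives $t(r+R,r)\ge1/\binom{r+R}{R}$. The upper bounds of Kim and Roush~\cite{KimRoush} and Sidorenko~\cite{Sidorenko97} for $R=1$, and of Frankl and R\"odl~\cite{FranklRodl} for all $R$, exceed this by a factor of order $\ln r$. De Caen~\cite{deCaen94} conjectured that $r\cdot t(r+1,r)$ tends to infinity.

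Pikhurko~\cite{Pikhurko} refuted the conjecture. He proved that $T(n,r+1,r)\le\frac{C}{r+1}\binom nr$, with $C=6.239$ for all $r$ and with $C=4.911$ for large $r$. For each fixed $R\ge1$, he also proved that
\begin{equation}\label{eq:P}
 \limsup_{r\to\infty}\binom{r+R}{R}\,t(r+R,r)\le \mu_R:=\frac{(c_0+1)^{R+1}}{c_0^R},
\end{equation}
where $c_0$ is the largest real solution of $\me^{c}=(c+1)^{R+1}$, and that $\mu_R\le R\ln R+3R\ln\ln R$ for large $R$. The proof of~\eqref{eq:P} is a double induction on $r$ and $n$ that carries an auxiliary error term. The constant $6.239$ comes from a second induction.

Gao, Kuang, Pikhurko and Wang~\cite{GKPW} then found a simple direct construction showing that $t(r+1,r)\le4/(r+2)$. For general $R$ it gives~\eqref{eq:P} with $2^{R+1}$ in place of $\mu_R$, which is weaker for every $R\ge3$. To our knowledge, the recursion has remained the only route to~\eqref{eq:P} for those $R$.

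Here we show that a modification of the construction in~\cite{GKPW} makes the recursion unnecessary. A single estimate, Lemma~\ref{lm:main}, yields the following three statements, which together contain all the above bounds from~\cite{Pikhurko}.

\begin{theorem}\label{th:one}
If $n>r\ge1$, then $T(n,r+1,r)\le\frac{4.5}{r+1}\binom nr$.
\end{theorem}

\begin{theorem}\label{th:general}
For every integer $R\ge1$ and every real $x\ge1$,
\[
 \limsup_{r\to\infty}\binom{r+R}{R}\,t(r+R,r)\le \nu_R(x):=\left(1+\frac1x\right)^{R}(2+R\ln x).
\]
Moreover, $c_0>2$ and $\nu_R(c_0)<\mu_R$. In particular, \eqref{eq:P} holds.
\end{theorem}

\begin{corollary}\label{cr:large}
As $R\to\infty$, we have
\[
 \limsup_{r\to\infty}\binom{r+R}{R}\,t(r+R,r)\le R\ln R+R\ln\ln R+O(R).
\]
\end{corollary}

Theorem~\ref{th:one} is included to make the account complete. For $R=1$ our construction is in essence that of~\cite{GKPW}, and we claim neither a better bound nor a simpler idea in that case. The contribution of this note is that the theorem for all $R$, with its full constant, has a proof as short as the one known for $R=1$.

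Liu and Pikhurko~\cite{LiuPikhurko} extended the factor $(1+o(1))R\ln R$ to the case when $R\to\infty$ and $R=o(\sqrt r)$. This also follows from Lemma~\ref{lm:main}, as we show in Section~\ref{se:remarks}.

\section{Proofs}

From~\cite{GKPW} we take the idea of cutting an $(r+R)$-set into two blocks and letting the smallest random label decide which $R$ vertices to delete. There the blocks have equal size, so each contains only about a $2^{-R}$ fraction of all $R$-subsets. This is the source of the exponential loss.

We let the first block hold nearly all vertices. Deletions from the second block are then expensive, so we make them rare by rescaling its labels and shifting them upwards. The shift plays the role of the sparse random family in the recursive step of~\cite{Pikhurko}, which was itself inspired by the covering codes of~\cite{CEK,KSV,LRSY}. No result from these papers is used below.

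\begin{lemma}\label{lm:main}
Let $n,r,R,a,b$ be positive integers with $a\ge b\ge R$ and $a+b=r+R\le n$. Put $A:=\binom aR$ and $B:=\binom bR$. Then
\[
 T(n,r+R,r)\le\frac{2+\ln(A/B)}{A}\binom nr.
\]
\end{lemma}

\begin{proof}
Let $c:=\ln(A/B)\ge0$. Give each $(a-R)$-subset $P$ of $[n]$ a \emph{left label} $\lambda(P)$, uniform in $[0,A]$, and each $(b-R)$-subset $Q$ of $[n]$ a \emph{right label} $\rho(Q)$, uniform in $[c,c+B]$. All labels are independent, and thus almost surely distinct.

Split each $(r+R)$-set $X\subseteq[n]$ into the set $U$ of its $a$ smallest elements and the set $V$ of its $b$ largest elements. Among the $A$ left labels of subsets of $U$ and the $B$ right labels of subsets of $V$, find the least one. If it is $\lambda(P)$, select $P\cup V$; if it is $\rho(Q)$, select $U\cup Q$. Every $X$ selects one of its own $r$-subsets, so the selected sets form a Tur\'an $(n,r+R,r)$-system $G$.

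Fix an $r$-set $Y\subseteq[n]$. There are two ways in which it can enter $G$.

If $Y$ is selected as $P\cup V$, then $V$ consists of the $b$ largest elements of $Y$, so $P$ and $V$ depend only on $Y$ and not on $X$. Also, $\lambda(P)$ must be below all $B$ right labels of subsets of $V$. Given $\lambda(P)=z\ge c$, this has probability $\max\{0,1-\frac{z-c}{B}\}^B\le\me^{c-z}$. So the first way has probability at most
\[
 \frac1A\left(c+\int_c^\infty\me^{c-z}\,\mathrm dz\right)=\frac{c+1}{A}.
\]

If $Y$ is selected as $U\cup Q$, then $U$ and $Q$ again depend only on $Y$, and $\rho(Q)$ must be below all $A$ left labels of subsets of $U$. Given $\rho(Q)=z$, this has probability $\max\{0,1-\frac zA\}^A\le\me^{-z}$. So the second way has probability at most
\[
 \frac1B\int_c^\infty\me^{-z}\,\mathrm dz=\frac{\me^{-c}}{B}=\frac1A.
\]

Hence the expected size of $G$ is at most $\frac{2+c}{A}\binom nr$, and some outcome is no larger.
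\end{proof}

It remains to choose $a$ and $b$. In the proofs below, $s:=r+R$.

\begin{proof}[Proof of Theorem~\ref{th:one}]
Apply Lemma~\ref{lm:main} with $R=1$, $a=\lceil s/2\rceil$ and $b=\lfloor s/2\rfloor$. Since $\ln(a/b)\le a/b-1$, the edge density is at most $\frac1a+\frac1b$. This equals $4/s$ if $s$ is even, and $4s/(s^2-1)\le4.5/s$ if $s\ge3$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Take $b:=\lfloor s/(x+1)\rfloor$ and $a:=s-b$, so that $a\ge b\ge R$ for large $r$. As $r\to\infty$, we have $A/B\to x^R$ and $\binom sR/A\to(1+1/x)^R$. Thus Lemma~\ref{lm:main} gives the bound $\nu_R(x)$.

The function $\me^c-(c+1)^{R+1}$ is negative at $c=2$ and positive for large $c$, so $c_0>2$. Therefore $c_0=(R+1)\ln(c_0+1)>R\ln c_0+1$, and
\[
 \nu_R(c_0)<\left(1+\frac1{c_0}\right)^R(c_0+1)=\mu_R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cr:large}]
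Use Theorem~\ref{th:general} with $x=R\ln R$. Then $(1+1/x)^R\le\me^{1/\ln R}=1+O(1/\ln R)$, while $2+R\ln x=R\ln R+R\ln\ln R+2$.
\end{proof}

\section{Concluding remarks}\label{se:remarks}

For $x\ge1$, the derivative of $\nu_R(x)$ has the same sign as $x-1-R\ln x$. So the best choice in Theorem~\ref{th:general} is the largest root of $x=1+R\ln x$. The value $\nu_R(1)=2^{R+1}$ is the constant of~\cite{GKPW}, and it is the minimum only for $R=1$. Thus both earlier constants are improved for every $R\ge2$. The table gives some values, rounded up.
\[
\begin{array}{c|cccc}
 R & 1 & 2 & 3 & 4\\ \hline
 \mu_R & 4.92 & 9.27 & 14.04 & 19.12\\
 2^{R+1} & 4 & 8 & 16 & 32\\
 \min_{x\ge1}\nu_R(x) & 4 & 7.45 & 11.70 & 16.42
\end{array}
\]

Lemma~\ref{lm:main} has no error term, so it also applies when $R$ grows with $r$. Suppose that $R\to\infty$ and $R=o(\sqrt r)$. Fix $\varepsilon>0$, and take $b:=\lceil\varepsilon r/R\rceil$ and $a:=r+R-b$. Then $R\le b\le a\le r$ for large $r$. From $A\le(\me r/R)^R$ and $B\ge(b/R)^R$ we get $\ln(A/B)\le R\ln(\me R/\varepsilon)$. Also,
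\[
 \frac1A\binom{r+R}{R}=\prod_{i=0}^{R-1}\left(1+\frac{b}{a-i}\right)\le\exp\left(\frac{Rb}{r-b+1}\right)=\me^{\varepsilon+o(1)}.
\]
As $\varepsilon$ is arbitrary, $\binom{r+R}{R}\,t(r+R,r)\le(1+o(1))R\ln R$. This is the result of~\cite{LiuPikhurko} mentioned in the Introduction.

We do not know whether the factor $R\ln R$ can be replaced by $O(R)$. The question from~\cite{Pikhurko} of whether $r\cdot t(r+1,r)$ tends to $1$ also appears to remain open.

\end{document}
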